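\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CE}{\textup{(C3$\exists$)}}
\newcommand{\CA}{\textup{(C3$\forall$)}}
\newcommand{\Step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}

\begin{document}
\title[Orbit Propagation in All Dimensions]
{Propagation of Zariski Dense Orbits in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

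\begin{abstract}
Let $f$ be an endomorphism of a smooth projective variety $X/\Qbar$ with a
Zariski dense orbit. We prove that if $\deg f\ge2$, then infinitely many
Zariski dense grand orbits have points over a single number field. This
settles part~(a) of the orbit propagation conjecture of Pasten and Silverman
for all $X$ and $f$, and part~(b) for all non-invertible $f$. We also prove
the strongest part,~(c), for non-invertible endomorphisms of surfaces and of
non-uniruled varieties of any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth projective variety $X$ of positive dimension and a morphism
$f:X\to X$, both defined over a number field. Pasten and Silverman~\cite{PS}
predicted that one Zariski dense orbit forces the existence of many other
orbits, all defined over the same number field.

\begin{definition}
The \emph{orbit} of a point $P$ is $\cO_f(P)=\{f^n(P):n\ge0\}$. Its
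\emph{grand orbit} consists of the points whose orbits meet $\cO_f(P)$. We
write $X_f^{\rm dense}(K)$ for the set of $K$-points with Zariski dense orbit.
\end{definition}

\begin{conjecture}[{\cite[Conjecture~1.3]{PS}}]\label{conj}
If $X_f^{\rm dense}(\Qbar)\ne\emptyset$, then the following hold over a
suitable number field of definition $K$.
\begin{itemize}
\item[(a)] \textup{(B1)} Removing finitely many orbits from $X(K)$ leaves a
Zariski dense set.
\item[(b)] \textup{(C1)} Removing finitely many grand orbits from $X(K)$ leaves
a Zariski dense set.
\item[(c)] \CA\ The set $X_f^{\rm dense}(K)$ is non-empty, and every complete
set of $K$-rational representatives for its grand orbits is Zariski dense.
\end{itemize}
\end{conjecture}

Pasten and Silverman also consider the principle \CE, in which ``every
complete set'' is replaced by ``some complete set,'' and they show that
\[
\CA\Longrightarrow\CE\Longrightarrow\textup{(C1)}\Longrightarrow\textup{(B1)}.
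\]
They prove (B1) for surfaces, for \'etale quotients of abelian varieties, and
for automorphisms; (C1) for $\PP^N$ and K3 surfaces; and \CA\ for linear maps
of $\PP^N$ and for simple abelian varieties. For $\PP^N$ and for abelian
varieties, Lu proved the variant of~(c) in which all $K$-points, with dense
orbit or not, are represented; see the account in~\cite[\S1]{Pa}.
Pakovich~\cite{Pa} proved \CA\ for $(\PP^1)^N$. The first two parts of our
theorem impose no condition on $X$.

\begin{theorem}\label{main}
Assume that $X_f^{\rm dense}(\Qbar)\ne\emptyset$.
\begin{itemize}
\item[(a)] Principle \textup{(B1)} holds. Thus Conjecture~\textup{\ref{conj}(a)}
is true.
\item[(b)] If $\deg f\ge2$, then there is a number field $K$ such that
$X_f^{\rm dense}(K)$ meets infinitely many grand orbits. Consequently \CE\ and
\textup{(C1)} hold.
\item[(c)] If $\deg f\ge2$, and $X$ is a surface or is not uniruled, then \CA\
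holds.
\item[(d)] If $X$ is a surface or is uniruled, then \textup{(C1)} holds whatever
the degree of $f$.
\end{itemize}
\end{theorem}

\begin{proof}
Part~(b) follows from Theorems~\ref{thm:uniruled} and~\ref{thm:abelian}.
Part~(a) follows from~(b) and the case of automorphisms
\cite[Proposition~B.5]{PS}. For~(c), see Theorems~\ref{thm:abelian}
and~\ref{thm:surfaces}. For~(d), combine~(b) with Theorem~\ref{thm:aut}.
\end{proof}

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:small} we cover
$X$ by a family of subvarieties $Z_b$ that is permuted by an automorphism of
its base. We show that the unramified totally invariant proper subvarieties
dominating this base are not Zariski dense. Section~\ref{sec:towers} shows that
the general $Z_b$ is uniruled or is an \'etale quotient of an abelian variety.
Section~\ref{sec:padic} gives conditions at finitely many primes that force a
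point of a suitable $Z_b$ to have a dense orbit.
Sections~\ref{sec:uniruled} and~\ref{sec:abelian} construct such points, and
Section~\ref{sec:surfaces} treats surfaces and automorphisms.

\begin{remark}[Sources of the methods]
The use of Hrushovski's theorem to find a periodic $p$-adic disc is due to
Amerik~\cite{Am}, and interpolation on such a disc comes from~\cite{BGT,Po}.
The idea behind Proposition~\ref{prop:disc}(d), that Hilbert irreducibility and
interpolation put a whole fibre inside an orbit closure, appears in Xu's work
on hyper-K\"ahler fourfolds~\cite{Xu}. So do the tangent space argument used
there and a quotient built from fibres of iterates. The proof of
Lemma~\ref{lem:det} uses interpolation determinants in the spirit
of~\cite{BP}. Nakayama and Zhang~\cite{NZ} describe \'etale endomorphisms
assuming the good minimal model conjecture. We avoid that conjecture by using
isometries of a universal cover, a point of view familiar from~\cite{FW}.
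\end{remark}

\begin{remark}[What is not proved]
We do not prove all of Conjecture~\ref{conj}. Part~(b) is left undecided here
only for automorphisms of non-uniruled varieties of dimension at least~$3$.
We do not treat part~(c) for automorphisms, or for uniruled varieties of
dimension at least~$3$ beyond the cases covered by
Proposition~\ref{prop:criterion}.
\end{remark}

\section{Notation, Definitions and Quoted Results}\label{sec:notation}

Varieties are geometrically integral, and $\Qbar\subset\CC$. Since $f$ has a
dense orbit, it is surjective. Hence it is finite and flat, and $f^*$ is
bijective on $N^1(X)_\QQ$. Let $\delta$ be the degree of $f$ and $R$ its
ramification divisor. Except in Theorem~\ref{thm:aut}, we assume that
$\delta\ge2$.

\begin{definition}
The \emph{small orbit} of $y\in X(\CC)$ is
\[
\cS(y)=\bigcup_{n\ge0}f^{-n}\bigl(f^n(y)\bigr).
\]
We call $y$ \emph{clean} if $f^{-n}(f^n(y))$ has $\delta^n$ points for every
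$n$. This depends only on $\cS(y)$. A complex point of a $\Qbar$-variety is
\emph{generic} if it lies on no proper subvariety defined over $\Qbar$.
\end{definition}

\begin{definition}
Let $h:Y'\to Y$ be a finite surjective morphism over $K$. A point $y\in Y(K)$ is
\emph{inert} for $h$ if the scheme $h^{-1}(y)$ is the spectrum of a field.
\end{definition}

Principle \CE\ is equivalent to the assertion that $X_f^{\rm dense}(K)$ meets
infinitely many grand orbits. Indeed, given infinitely many, enumerate the
proper closed subsets $Y_1,Y_2,\ldots$ of $X$ and represent the $i$th grand
orbit by a $K$-point outside $Y_i$. The converse is clear. To prove \CA, it
suffices to find, for each closed $Y\subsetneq X$ defined over $K$, a point of
$X_f^{\rm dense}(K)$ whose grand orbit misses $Y(K)$.

We use the following results.
\begin{itemize}
\item[(F1)] \cite{BGT} For an automorphism of a complex projective variety, the
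times at which an orbit visits a closed subset form the union of a finite set
and finitely many arithmetic progressions. In particular, a dense orbit visits
a proper closed subset finitely often.
\item[(F2)] \cite[Chapter~3]{Se} Let $F$ be a completion of a number field $K$.
For a finite cover, integral over $K$, of an open subset of $\PP^r_K$, the inert
$K$-points are dense in $\PP^r(F)$.
\item[(F3)] (Hrushovski; see~\cite{Va}) Let $h$ be a dominant endomorphism of a
variety over $\mathbb F_q$. The points $t$ with $h(t)=\mathrm{Frob}_q^j(t)$ for
some $j\ge1$ are Zariski dense.
\item[(F4)] Let $\Omega$ be the maximal algebraic extension of a number field in
which a given finite set of places splits completely. It is a large
field~\cite{Pop}. Hence, by Koll\'ar's theorem~\cite{Ko1}, every $\Omega$-point
of a positive-dimensional smooth projective rationally connected
$\Omega$-variety is $c(0)$ for a non-constant $\Omega$-morphism $c$ from
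$\PP^1$.
\end{itemize}

\section{Small Orbits}\label{sec:small}

\begin{theorem}\label{thm:family}
There are a normal projective variety $B$, an automorphism $\sigma$ of $B$, and
a closed subvariety $\cZ\subset X\times B$, flat over $B$ with fibres $Z_b$ of
dimension $r\ge1$, all defined over $\Qbar$, with the following properties.
\begin{itemize}
\item[(a)] The projection $\cZ\to X$ is birational, the general $Z_b$ is
integral, and $(f\times\sigma)^{-1}(\cZ)=\cZ$ as schemes.
\item[(b)] There is a closed set $E\subsetneq X$ that contains every closed
subvariety $W\subsetneq X$ over $\Qbar$ such that $f^{-k}(W)=W$ as schemes for
some $k\ge1$, and such that $W$ is the image of a closed subvariety of $\cZ$
dominating $B$.
\item[(c)] Either \textup{(U)} the general $Z_b$ is uniruled, or \textup{(T)} the
general $Z_b$ is disjoint from $R$ and is an \'etale quotient of an abelian
variety.
\end{itemize}
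\end{theorem}

Part~(c) is proved in Section~\ref{sec:towers}. Part~(b) uses a lemma that we
postpone until after the proof.

\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
(a) For generic $x\in X(\CC)$, let $Z(x)$ be the Zariski closure of $\cS(x)$ in
$X_\CC$. Generic points are clean, so $Z(x)$ is infinite. We have
$f^{-n}(\cS(f^nx))=\cS(x)$, and $f$ is open, so $f^{-n}(Z(f^nx))=Z(x)$ as sets.

All generic points are conjugate under $\operatorname{Aut}(\CC/\Qbar)$, so
$Z(x)$ and $Z(f^nx)$ have equally many components. By flatness, the inverse
image of a component of $Z(f^nx)$ is a union of components of $Z(x)$ that
dominate it. By counting, it is a single component. Thus a component $T$ of
$Z(x)$ through $x$ satisfies $T=f^{-n}(f^nT)$ for all $n$, and so contains
$\cS(x)$. Hence $Z(x)$ is irreducible. The scheme $f^{-1}(Z(fx))$ is flat over
$Z(fx)$ and \'etale over it at $x$, so it is reduced and equals $Z(x)$.

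Let $B_0$ be the $\Qbar$-closure of the point $[Z(x)]$ in the Hilbert scheme of
$X$. As $f$ is faithfully flat, $T\mapsto f^{-1}(T)$ is an injective
endomorphism of the Hilbert scheme. It sends the generic point $[Z(fx)]$ of
$B_0$ to $[Z(x)]$. It is therefore a finite birational self-map of $B_0$, and it
induces an automorphism $\sigma^{-1}$ of the normalization $B$. Let $\cZ\to B$
be the universal family. It is flat with geometrically integral generic fibre,
and $(f\times\sigma)^{-1}(\cZ)=\cZ$ by construction.

The point $b_x\in B(\CC)$ above $[Z(x)]$ is fixed by
$\operatorname{Aut}(\CC/\Qbar(x))$, so $x\mapsto b_x$ is a rational map. The
closure of its graph lies in $\cZ$, and its fibre over $b_x$ contains $\cS(x)$.
So this closure is $\cZ$, and $\cZ\to X$ is birational.

(b) Take the Zariski closure of the set of clean points of $Z(x)$ whose small
orbit is not dense in $Z(x)$. It is a proper subset by Lemma~\ref{lem:det}, and
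it is stable under $\operatorname{Aut}(\CC/\Qbar(b_x))$. So it is the fibre over
$b_x$ of a closed set $\mathcal E\subsetneq\cZ$ defined over $\Qbar$. Let
$E\subsetneq X$ be the image of $\mathcal E$.

Let $W$ be as in~(b), the image of $\widetilde W\subset\cZ$. Choose a generic
point of $\widetilde W$ of the form $(w,b_x)$. Then $w$ is generic in $W$, so
the equality of schemes $f^{-k}(W)=W$ shows that $w$ is clean and that
$\cS(w)\subset W$. As $x\notin W$, this small orbit is not dense in $Z(x)$.
Hence $\widetilde W\subset\mathcal E$ and $W\subset E$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $Z=Z(x)$ with $x$ generic. The clean points of $Z$ whose small orbit is not
dense in $Z$ lie in a proper closed subset of $Z$.
\end{lemma}

\begin{proof}
Fix a very ample divisor $H$ on $X$, used to compute degrees, and an integer
$a\ge1$ such that $\mathcal Der(\cO_Z)(aH)$ is globally generated. Put
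$N=h^0(Z,mH)$, so $N\ge m^r/r!$. Let $\Sigma_m$ be the set of $y\in Z$ such that
a non-zero section in $H^0(Z,mH)$ vanishes on $\cS(y)$. These sets increase with
$m$, are unions of small orbits, and omit $x$.

\Step{Step 1: Equations for $\Sigma_m$.}
Let $Y$ be the normalization of $f^n(Z)$ in a Galois closure of $\CC(Z)$. There
are $\delta^n$ finite maps $p_i:Y\to Z$ over $f^n(Z)$. Every component of
$Z\times_{f^n(Z)}Y$ dominates $Y$, by flatness. Hence for every $w\in Y$, the
points $p_i(w)$ fill out a fibre of $f^n$. For a basis $(s_j)$ of $H^0(Z,mH)$
and a set $I$ of $N$ indices, put
\[
\Delta_I=\det(p_i^*s_j)_{i\in I,\ 1\le j\le N}.
\]
The common zeros of the $\Delta_I$ are the points $w$ such that some non-zero
section vanishes at all $p_i(w)$. Their images in $Z$ form closed sets that
decrease with $n$ and have intersection $\Sigma_m$. So $\Sigma_m$ is closed, and
if $n$ is large in terms of $m$, the common zero set is $p_1^{-1}(\Sigma_m)$.

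Since $H$ is numerically the pull-back by $f^n$ of a $\QQ$-divisor, every
$p_i^*H$ is numerically equivalent to $L=p_1^*H$. Hence each non-zero $\Delta_I$
has divisor numerically equivalent to $NmL$.

\Step{Step 2: Blocks.}
Call a subvariety \emph{maximal} if it is maximal among the closed subvarieties
contained in some $\Sigma_m$. A maximal $T$ is a component of $\Sigma_m$ for all
large $m$. Each component $T_1$ of $f^{-n}(f^nT)$ maps onto $f^n(T)$. It is also
maximal: if $T_1\subsetneq T_2\subset\Sigma_{m'}$, then $T$ lies in
$f^{-n}(f^nT_2)\subset\Sigma_{m'}$, which has pure dimension greater than
$\dim T$. Therefore $\bigcup_nf^{-n}(f^nT)$ is a finite union of maximal
subvarieties of the same dimension. We call it a \emph{block}. Distinct blocks
have no common component.

Call a block \emph{good} if it contains a clean smooth point of $Z$. The small
orbit of such a point meets every component of the block. It consists of clean
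smooth points, because $Z\to f^n(Z)$ is \'etale at clean points. It suffices to
show that there are finitely many good blocks of each codimension $c\ge1$.

\Step{Step 3: Sections vanishing along a good block.}
Let $T$ be a component of a good block of codimension $c$. Choose global
sections $\partial_1,\ldots,\partial_c$ of $\mathcal Der(\cO_Z)(aH)$ that span
the normal space at the generic point of $T$. Suppose that $s\in H^0(Z,mH)$
vanishes to order at least $j$ at that point. For $|\alpha|=j$, the local
expressions $(\partial^\alpha s)|_T$ glue to a section of $(m+aj)H|_T$. These
sections all vanish if and only if $s$ has order at least $j+1$.

For large $t$ we have $h^0(T,tH)\le2t^{r-c}\deg T$. So if the block has degree
$e$, if $m$ is large, and if $J\le m$, then vanishing to order $J$ at the generic
points of the block imposes at most
\[
2eJ^c\bigl((a+1)m\bigr)^{r-c}
\]
linear conditions. Put $\epsilon=\bigl(4(a+1)^rr!\bigr)^{-1}$ and
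$J=\lfloor\epsilon me^{-1/c}\rfloor$. Then there are at most $N/2$ conditions.

\Step{Step 4: Counting.}
Take $\nu$ good blocks of codimension $c$. Choose $m$ large for all of them, and
then $n$ as in Step~1. Let $T'\subset Y$ be a subvariety that $p_1$ maps onto a
component of one of these blocks, of degree $e$. Then $T'$ is a component of
$p_1^{-1}(\Sigma_m)$, and every $p_i$ maps it onto a component of the same block.
By Step~3 we may choose the basis $(s_j)$ so that at least half of the columns
of $\Delta_I$ vanish to order $J$ along $T'$. A change of basis multiplies
$\Delta_I$ by a constant. So every $\Delta_I$ vanishes along $T'$ to order at
least
\[
NJ/2\ge(\epsilon/4)Nme^{-1/c}.
\]
The map $p_1$ is \'etale over clean smooth points. Hence $Y$ is smooth at the
generic point of $T'$, and the $L$-degrees of the $T'$ above the given block add
up to $e\deg p_1$. Lemma~\ref{lem:bezout} below gives
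\[
\nu\,(\epsilon Nm/4)^c\deg p_1\le(Nm)^c\deg p_1\cdot\deg Z .
\]
Thus $\nu\le(4/\epsilon)^c\deg Z$.
\end{proof}

\begin{lemma}\label{lem:bezout}
Let $L$ be ample on a projective variety $Y$, and let $D_\alpha$ be effective
Cartier divisors numerically equivalent to $uL$. Let $T_i$ be distinct components
of $\bigcap D_\alpha$ of codimension $c$ that meet the smooth locus of $Y$. If
every $D_\alpha$ has multiplicity at least $\mu_i$ along $T_i$, then
$\sum\mu_i^c\deg_LT_i\le u^c\deg_LY$.
\end{lemma}

\begin{proof}
This is a standard form of B\'ezout's theorem. Start with the cycle $[Y]$ and do
the following $c$ times. Discard the components containing no $T_i$, and replace
each remaining component $P$ by $P\cdot D_\alpha$, where $P\not\subset D_\alpha$.
Such an $\alpha$ exists because $P$ strictly contains a component of
$\bigcap D_\alpha$. Each step multiplies the degree by at most $u$, and the
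multiplicity along $T_i$ by at least $\mu_i$.
\end{proof}

\section{\'Etale Towers}\label{sec:towers}

A \emph{tower} is a sequence $V_0\to V_1\to\cdots$ of finite \'etale maps of
smooth complex projective varieties. The \emph{class} of $v\in V_0$ is the union
of the fibres through $v$ of the maps $V_0\to V_n$. We write $V_n=M/\Gamma_n$,
where $M$ is the universal cover and $\Gamma_0\subset\Gamma_1\subset\cdots$, and
we put $\Gamma_\infty=\bigcup\Gamma_n$.

\begin{theorem}\label{thm:tower}
If $V_0$ is not uniruled and some class is Zariski dense, then $V_0$ is an
\'etale quotient of an abelian variety.
\end{theorem}

We need the following facts about a smooth complex projective variety $V$.
\begin{itemize}
\item[(G1)] \cite{Kol,Bl} Given a K\"ahler class on $V$ and a positive measure
$\mu$ with bounded density and the correct mass, the class contains a unique
closed positive current $\theta$ with bounded potentials and
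$\theta^{\dim V}=\mu$. Its potentials are continuous.
\item[(G2)] (Zuo; see \cite[Th\'eor\`eme~1]{CCE}) If $\pi_1(V)$ has a
representation with torsion-free Zariski dense image in a non-trivial connected
semisimple complex group, then $V$ dominates a positive-dimensional variety of
general type.
\item[(G3)] If $V$ is not uniruled, then a numerically trivial line bundle with a
non-zero map to $T_V$ is torsion. Indeed, its image is saturated by generic
semipositivity~\cite{Mi}, and on such a $V$ a distribution with $c_1=0$ has
torsion determinant~\cite{LPT}.
\item[(G4)] \cite{Li} If $V$ is not uniruled and has a non-zero vector field,
then a finite \'etale cover of $V$ is a product with a positive-dimensional
abelian factor.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
We are free to discard finitely many terms of the tower.

\Step{Step 1: An invariant metric.}
The subspaces $N^1(V_n)_\QQ$ of $N^1(V_0)_\QQ$ decrease, so they stabilize. Hence
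$V_0$ has an ample line bundle $L$ whose class is pulled back from a K\"ahler
class on every $V_n$.

Each $K_{V_n}$ is pseudo-effective~\cite{BDPP}, so $V_n$ carries a measure of the
local form $e^\psi|dz|^2$ with $\psi$ plurisubharmonic. Write its pull-back to
$V_0$ as $e^{u_n}dV$, with $dV$ a fixed smooth volume form, and scale it so that
$\sup u_n=0$. The $u_n$ are quasi-plurisubharmonic with respect to one fixed
form. A subsequence therefore converges, in $L^1$ and almost everywhere, to a
function $u\le0$. The measure $e^udV$ is non-zero, has bounded density, and
descends to every $V_n$. Rescale it and apply~(G1) on each $V_n$. By uniqueness on
$V_0$, we obtain a continuous metric on $L$ whose curvature current descends to
every $V_n$.

Pull this metrized bundle back to $M$. Since $M$ is simply connected, two
metrized line bundles on $M$ with the same curvature are isometrically
isomorphic. So each $\gamma\in\Gamma_\infty$ lifts to an isometry of $L$, and acts
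unitarily on the space of $L^2$ holomorphic sections of $K_M\otimes L^m$. Our
metric is uniformly equivalent to the pull-back of a smooth positively curved
one. Hence for large $m$, H\"ormander's estimates show that these sections
generate $1$-jets at every point. For an orthonormal basis $(s_j)$, the Bergman
form $dd^c\log\sum|s_j|^2$ is then a smooth $\Gamma_\infty$-invariant K\"ahler
form on $M$.

\Step{Step 2: A nilpotent group.}
Let $G$ be the closure of $\Gamma_\infty$ in the isometry group of $M$. It is a
Lie group acting properly by biholomorphisms, and $\Gamma_0$ is cocompact in it.
So $\Gamma_0G^0$ has finite index in $G$.

By the Zassenhaus lemma \cite[Theorem~8.16]{Ra}, there is an open neighbourhood
$U$ of the identity in $G^0$ such that each $\Gamma_n\cap U$ lies in a connected
nilpotent Lie subgroup. The groups generated by these sets increase with $n$, are
nilpotent of class at most $\dim G$, and have dense union in $G^0$. Thus the Lie
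algebra $\mathfrak g$ of $G$ is nilpotent.

\Step{Step 3: The group $\operatorname{Ad}(\Gamma_0)$ is virtually solvable.}
Let $\rho$ be the representation of $G$ on the sum of the graded pieces of the
lower central series of $\mathfrak g$. It is trivial on $G^0$, so the groups
$\rho(\Gamma_n)$ stabilize. We may assume that they all equal one group $\Pi$. The
kernel of $\rho$ acts unipotently on $\mathfrak g$, so it suffices to show that
$\Pi$ is virtually solvable.

Suppose not. By Selberg's lemma, some subgroup $\Pi'$ of finite index has a
representation as in~(G2). The covers $V_n'\to V_n$ defined by $\Pi'$ satisfy
$V_0'=V_0\times_{V_n}V_n'$, and each dominates a positive-dimensional smooth
projective variety $Q_n$ of general type. By~\cite{HM}, there is an $m$ depending
only on $\dim V_0$ such that $h^0(mK_{Q_n})\ge2$.

The spaces $H^0(V_n',(\Omega^j)^{\otimes m})$ decrease with $n$, so they are
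constant from some $n_0$ on, for all $j$. Pull back two independent $m$-canonical
forms from $Q_{n_0}$. Their ratio is a non-constant function
$\varphi\in\bigcap_n\CC(V_n')$. The characteristic polynomial of $\varphi$ over
$\CC(V_0)$ has coefficients in $\bigcap_n\CC(V_n)$. A function in this last field
that is regular at a point is regular and constant on the class of that point.
As some class is dense, the field is $\CC$. So $\varphi$ is constant, a
contradiction.

\Step{Step 4: Conclusion.}
Choose a finite \'etale cover $A\times Y\to V_0$ with $A$ an abelian variety of
maximal dimension, possibly $0$. By~(G4), no finite \'etale cover $Y'$ of $Y$ has
a non-zero vector field. By~(G3), no flat line bundle on such a $Y'$ has a
non-zero map to $T_{Y'}$.

The action of $\mathfrak g$ on $M$ gives a holomorphic map from the flat bundle
with fibre $\mathfrak g_\CC$ to $T_{A\times Y}$. Project it to the pull-back of
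$T_Y$. By Step~3 and the Lie--Kolchin theorem, on a further finite \'etale cover
the flat bundle is an iterated extension of flat line bundles. If the projected
map were non-zero, one of these line bundles would have a non-zero map to the
pull-back of $T_Y$. Restricting to a component of the inverse image of a general
$\{a\}\times Y$ would contradict the previous paragraph.

So the image in $V_0$ of each $G^0$-orbit lies in the image of some
$A\times\{y\}$. Since $\Gamma_0G^0$ has finite index in $G$, each class lies in
finitely many such images. Some class is dense, so $\dim A=\dim V_0$.
\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that the first term of a tower is an \'etale quotient of an abelian
variety, so that $M=\CC^r$. Let $\Lambda_n$ be the group of translations in
$\Gamma_n$. Then $\Lambda_n$ is normal in $\Gamma_n$, and
$\Gamma_n/\Lambda_n\to\Gamma_{n+1}/\Lambda_{n+1}$ is bijective for large $n$. If
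one class is Zariski dense, then all are.
\end{lemma}

\begin{proof}
The group $\Gamma_n$ normalizes a subgroup of finite index in the lattice
$\Lambda_0$. Its elements therefore have periodic derivatives, so they are affine.
Thus $\Gamma_n/\Lambda_n$ is a finite subgroup of
$\operatorname{GL}(\Lambda_n)\cong\operatorname{GL}_{2r}(\ZZ)$, and its order is
bounded. The maps between these groups are injective, which proves the first
claim. It follows that every class is a finite union of images of cosets of the
subgroup $(\bigcup\Lambda_n)/\Lambda_0$ of $\CC^r/\Lambda_0$. So a class is dense
exactly when this subgroup is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:family}(c)}]
By spreading out, it suffices to treat $Z(x)$ for generic $x$. Assume that it is
not uniruled, and put $Y_n=Z(f^nx)$. The finite flat maps $Y_n\to Y_{n+1}$ are all
conjugate under $\operatorname{Aut}(\CC/\Qbar)$. We claim that they are \'etale.

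Suppose first that the map of normalizations $Y_0^\nu\to Y_1^\nu$ ramifies along a
divisor. Then so does every $Y_j^\nu\to Y_{j+1}^\nu$. Let $C\subset Y_0^\nu$ be a
general complete intersection curve in a fixed class. Its image lies in the smooth
locus of $Y_n^\nu$ and passes through a general point, so it has non-negative
canonical degree~\cite{MM}. The ramification formula gives
$K_{Y_0^\nu}\cdot C\ge n$ for every $n$, which is absurd.

Now let $P$ be a codimension one point of $Y_0$, with image $P'\in Y_1$. Let
$\ell_P$ be the length of $\cO_P/\mathfrak m_{P'}\cO_P$, and let $\eta(P)$ be the
length of $\cO_P^\nu/\cO_P$. By flatness,
$\cO_{P'}^\nu\otimes_{\cO_{P'}}\cO_P$ embeds in $\cO_P^\nu$, so
\[
\eta(P)\ge\ell_P\,\eta(P').
\]
The sum of $\eta$ over all codimension one points is the same for the conjugate
varieties $Y_0$ and $Y_1$. Hence $\ell_P=1$ if $\eta(P')>0$, and $\eta(P)=0$ if
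$\eta(P')=0$. In the second case $\ell_P$ is a ramification index of
$Y_0^\nu\to Y_1^\nu$, so again $\ell_P=1$. Thus $Y_0\to Y_1$ is \'etale in
codimension one. Its non-\'etale locus is the Cartier divisor $Y_0\cap R$, which
must therefore be empty. This proves the claim.

Resolution of singularities can be chosen to commute with \'etale maps
\cite[Theorem~3.36]{Ko2}, so the resolutions $V_n$ of the $Y_n$ form a tower. The
class of the point above $x$ is dense. By Theorem~\ref{thm:tower}, $V_0$ is an
\'etale quotient of an abelian variety. The inverse image of the singular locus of
$Y_0$ is a proper closed union of classes, so it is empty by Lemma~\ref{lem:flat}.
Hence $Y_0=V_0$.
\end{proof}

\section{$p$-adic Discs and Inert Points}\label{sec:padic}

Lift a point of $X_f^{\rm dense}(\Qbar)$ to $\cZ(\Qbar)$. As $\cZ\to X$ is
birational, the lift has dense orbit under $f\times\sigma$. Its image $b\in B$
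therefore has dense $\sigma$-orbit. Put
\[
Z_n=Z_{\sigma^n(b)},\qquad\text{so that}\qquad f^{-1}(Z_{n+1})=Z_n .
\]
By~(F1), after replacing $b$ by an iterate we may assume that every $Z_n$ is
integral, is not contained in $E$, and has the property (U) or~(T) of the general
fibre. In case~(T) the $Z_n$ form a tower. We may then also assume that the maps of
Lemma~\ref{lem:flat} are bijective for all $n\ge0$, and we let $A_n\to Z_n$ be the
\'etale cover given by $\CC^r/\Lambda_n$.

\begin{proposition}\label{prop:disc}
There are a number field of definition $K_0$, containing any prescribed number
field, a $p$-adic completion $F\ne\QQ_p$ of $K_0$ with $p>\delta$ at which $X$ and
$f$ have good reduction, a residue disc $D\subset X(F)$, and an iterate $g=f^k$,
with the following properties.
\begin{itemize}
\item[(a)] The disc $D$ contains a smooth point $z\in Z_0(K_0)$. In case
\textup{(T)}, the cover $A_0\to Z_0$ is defined over $K_0$ and $z$ lifts to
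$A_0(K_0)$.
\item[(b)] The reduction of $z$ is periodic, $f$ is \'etale along its cycle, and
$g(D)=D$.
\item[(c)] In suitable coordinates $D\cong\cO_F^{\dim X}$, there is a tuple
$\Theta(t,y)$ of restricted power series with $\Theta(j,y)=g^j(y)$ for all integers
$j\ge0$.
\item[(d)] Let $K_0\subset K\subset F$ be a number field. If $y\in Z_n(K)\cap D$ is
inert for $g$ and $y\notin E$, then $y\in X_f^{\rm dense}(K)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a,b,c) Spread out $X,f,B,\sigma,\cZ$ and $b$, and choose a prime of good reduction
of characteristic $p>\delta$. The reduction of $b$ is periodic, because $\sigma$ is
an automorphism. So the special fibre $\bar Z$ of the flat model of $Z_0$ satisfies
$h^{-1}(\bar Z)=\bar Z$ as schemes, for some iterate $h$ of $f$. Iterating further,
we may assume that $h$ maps a geometric component $T$ of $\bar Z$ onto itself.

Let $\lambda$ be the multiplicity of $\bar Z$ along $T$, and let $\ell$ be the length
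of the local ring of the fibre of $h$ at the generic point of $T$. Flatness gives
$\lambda=\ell\lambda$, so $\ell=1$. The degree of $h|_T$ is a product of integers at
most $\delta$, so $h|_T$ is separable. Thus $h$ is \'etale at the points of a dense
open set $T^\circ\subset T$. Let $h$ and $T^\circ$ be defined over $\mathbb F_q$.
By~(F3) there is a point $\bar z\in T^\circ$ with
$h(\bar z)=\mathrm{Frob}_q^j(\bar z)$. It is periodic, and its $h$-orbit stays in
$T^\circ$. So $f$ is \'etale along its cycle.

By flatness of the model, the algebraic points of $Z_0$ that reduce to $\bar z$ are
Zariski dense. Choose a smooth one, $z$. Enlarge $K_0$ and extend the place so that
(a) holds and $F\ne\QQ_p$. Let $D$ be the residue disc of $z$.

Use as coordinates on $D$ local parameters divided by a uniformizer $\pi$. The first
return map to $D$ is then given by restricted power series, and it is an invertible
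affine map modulo $\pi$. So some iterate is the identity modulo $\pi$, and a further
iterate $g$ is the identity modulo $p^2$. Poonen's theorem~\cite{Po} says that such a
map has an interpolation as in~(c).

(d) Let $W$ be the Zariski closure of $\cO_g(y)$. By~(c) and Strassman's theorem, a
closed set containing $g^j(y)$ for infinitely many $j$ contains all of $W$. Hence $W$
is geometrically irreducible. It is defined over $K$, and $g(W)=W$. Some $g^j(y)$ is
a smooth point of $W$. As $g^j$ is \'etale at $y$, its differential embeds $T_yW$ in
$T_{g^j(y)}W$. So $W$ is smooth at $y$.

The fibre $g^{-1}(y)$ consists of $\delta^k$ conjugate points. One of them lies in
$W$, so all of them do. Over a normal point, a fibre of a finite surjective map of
varieties has at most as many points as the degree. Hence $\deg(g|_W)\ge\delta^k$.
Since $g^{-1}(W)\to W$ is flat of degree $\delta^k$, we get $g^{-1}(W)=W$ as schemes.

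The closure in $\cZ$ of the sequence $\bigl(g^j(y),\sigma^{n+kj}(b)\bigr)$ has a
component containing infinitely many terms. This component maps onto $W$, and
by~(F1) it maps onto $B$. Since $y\notin E$, Theorem~\ref{thm:family}(b) forces
$W=X$.
\end{proof}

We keep these data fixed. By (a) and~(b), the set $Z_n(F)\cap D$ is Zariski dense in
$Z_n$ whenever $k\mid n$. On $X$ and the $Z_n$, ``inert'' means inert for $g$.

\begin{lemma}\label{lem:cancel}
There is an integer $\tau$ with the following property. Let $K_0\subset K\subset F$,
and let $y\in X(K)\cap D$ be inert. Then every $K$-point $y'$ in the grand orbit of
$y$ satisfies $f^\tau(y')\in\cO_f(y)$. At most $2k$ of these points $y'$ are inert and
lie in $D$.
\end{lemma}

\begin{proof}
By Hensel's lemma, $f$ is a bijection of the union $\mathcal D$ of the residue discs
over the cycle of $\bar z$. Let $s$ be the number of points of $X$ over the residue
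field of $F$. Then $y''=f^s(y')$ has periodic reduction, so it lies in $\mathcal D$.
By injectivity, either $y''\in\cO_f(y)$ or $y=f^e(y'')$ for some $e$. In the second
case $e<k$, since an inert point is not in $g(X(K))$. So $\tau=s+k$ works. If $y'$ is
inert and lies in $D$, the same argument gives $y=f^e(y')$ or $y'=f^e(y)$ with
$0\le e<k$.
\end{proof}

\begin{lemma}\label{lem:hilbert}
Let $h:Y'\to Y$ be a finite surjective map of $K_0$-varieties, and let
$\cU\subset Y(F)$ be a non-empty open set of smooth points. There are a number field
$K_0\subset K_1\subset F$, a point $y_0\in Y(K_1)\cap\cU$, and a finite set $S$ of
finite places of $K_1$, with the following property. If $K/K_1$ is a finite extension
in which $S$ splits completely, then every $y\in Y(K)$ that is sufficiently close to
$y_0$ at all places above $S$ is inert for $h$.
\end{lemma}

\begin{proof}
Shrink $Y$ so that it is finite \'etale over an open subset of affine space, and so
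that the Galois closure $\widehat Y\to Y$ of $h$ over $K_0$ is \'etale, with group $G$.
The set $\cU$ is Zariski dense, so it remains non-empty, and its image in affine space
is open. By~(F2), this image contains a $K_0$-point that is inert in $\widehat Y$. Let
$y_0\in\cU$ lie above it, and put $K_1=K_0(y_0)$. The fibre of $\widehat Y$ over $y_0$
is a Galois extension of $K_1$ with group $G$.

By Chebotarev's theorem, choose $S$ so that every conjugacy class of $G$ is the
Frobenius class of an unramified place in $S$. The fibres of an \'etale $G$-cover over a
local field are locally constant. So for $y$ as in the statement, the Galois group of
the fibre over $y$ meets every conjugacy class of $G$. By Jordan's lemma it equals $G$.
\end{proof}

\section{Uniruled Fibres}\label{sec:uniruled}

\begin{theorem}\label{thm:uniruled}
In case \textup{(U)}, there is a number field $K$ such that $X_f^{\rm dense}(K)$ meets
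infinitely many grand orbits.
\end{theorem}

\begin{proof}
Let $V$ be a resolution of $Z_k$ over $K_0$. On a dense open set $V^\circ\subset V$, the
maximal rationally connected fibration is a smooth projective $K_0$-morphism with
positive-dimensional rationally connected fibres. Choose a non-empty open set
$\cU\subset Z_k(F)\cap D$ that avoids $E$ and lies in the locus where $Z_k$ is identified
with $V^\circ$.

Apply Lemma~\ref{lem:hilbert} to $g:Z_0\to Z_k$, and add to $S$ the place given by
$K_1\subset F$. By~(F4), applied to the rationally connected fibre through $y_0$, there
are a finite extension $K/K_1$ in which $S$ splits completely and a non-constant
$K$-morphism $c:\PP^1\to Z_k$ with $c(0)=y_0$. The field $K$ embeds in $F$ over $K_1$.

As $j\to\infty$, the points $c(j!)$ tend to $y_0$ at every finite place. So for large $j$
they are inert and lie in $\cU$, and infinitely many of them are distinct. They have dense
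orbits by Proposition~\ref{prop:disc}(d). By Lemma~\ref{lem:cancel}, each grand orbit
contains at most $2k$ of them.
\end{proof}

\section{Abelian Fibres and Non-Uniruled Varieties}\label{sec:abelian}

\begin{theorem}\label{thm:abelian}
In case \textup{(T)}, principle \CA\ holds over some number field. In particular, it holds
if $X$ is not uniruled.
\end{theorem}

The last assertion follows from the first, since in case~(U) the variety $X$ is covered by
uniruled subvarieties. We begin with a criterion valid in both cases. It is here that we use
$F\ne\QQ_p$.

\begin{proposition}\label{prop:criterion}
Let $K_0\subset K\subset F$ be a number field. Suppose that for infinitely many multiples
$n$ of $k$, the inert $K$-points are dense in some non-empty open set $\cU_n$ of smooth
points of $Z_n(F)\cap D$. Then \CA\ holds over $K$.
\end{proposition}

\begin{proof}
Let $Y\subsetneq X$ be a closed set defined over $K$, and put
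\[
Y'=E\cup\bigcup_{0\le i<k}f^{-i}\bigl(f^\tau(Y)\bigr).
\]
By Proposition~\ref{prop:disc}(d) and Lemma~\ref{lem:cancel}, it suffices to find an inert
$K$-point in some $\cU_n$ whose $g$-orbit avoids $Y'$.

Take an affine chart of the model of $X$ around $\bar z$, and a non-zero regular function $P$
on its generic fibre that vanishes on $Y'$. By~(F1), there are only finitely many $j$ such
that $P$ vanishes identically on $Z_{jk}$. Choose $n$ as in the hypothesis, larger than all
these $jk$. Parametrize an open subset of $\cU_n$ by restricted power series $y(u)$ with
$u\in\cO_F^r$, and put
\[
\Phi(t,u)=P\bigl(\Theta(t,y(u))\bigr)\in F\langle t,u\rangle .
\]
For every integer $j\ge0$, the points $g^j(y(u))$ are Zariski dense in $Z_{n+jk}$. Hence
$\Phi(j,\cdot)\ne0$.

The Tate algebra $F\langle t\rangle$ is a principal ideal domain. Let $Q(t)$ generate the
ideal of the coefficients of $\Phi$, viewed as a series in $u$. Then $\Phi=Q\Phi_1$ with
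$\Phi_1\in F\langle t,u\rangle$. We have $Q(j)\ne0$ for all integers $j\ge0$, and
$\Phi_1(t,\cdot)\ne0$ for all $t\in\ZZ_p$.

Let $\mathcal N\subset\ZZ_p\times\cO_F^r$ be the zero set of $\Phi_1$. At each point of
$\mathcal N$, some derivative $\Psi=\partial_u^\alpha\Phi_1$ vanishes while some
$\partial\Psi/\partial u_i$ does not. By the implicit function theorem, $\mathcal N$ is
covered by countably many $\QQ_p$-analytic manifolds of dimension
\[
1+(r-1)[F:\QQ_p]<r[F:\QQ_p].
\]
So the projection of $\mathcal N$ to $\cO_F^r$ has measure zero. It is also compact, so its
complement is a non-empty open set. Choose $u$ in this complement such that $y(u)$ is an inert
$K$-point. Then $\Phi(j,u)\ne0$ for all $j\ge0$, as required.
\end{proof}

\begin{lemma}\label{lem:isogeny}
Let $\psi:A'\to A$ be an isogeny over $K_0$ of degree prime to $p$. There is a number field
$K_0\subset K\subset F$ such that the points of $A(K)$ inert for $\psi$ are dense in an open
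subgroup of $A(F)$.
\end{lemma}

\begin{proof}
Choose an open subgroup $\mathcal A\cong\ZZ_p^e$ of $A(F)$. Apply Lemma~\ref{lem:hilbert} to
the product isogeny $(A')^e\to A^e$ and the open set of $\ZZ_p$-bases of $\mathcal A$. We obtain
a field $K=K_1$ and a basis $a_1,\ldots,a_e\in A(K)$ with $a_1$ inert for $\psi$. Since
$(\deg\psi)A(K)\subset\psi(A'(K))$, every point of
\[
a_1+(\deg\psi)(\ZZ a_1+\cdots+\ZZ a_e)
\]
is inert. This set is dense in $\mathcal A$, because $\deg\psi$ is a $p$-adic unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Take a $K_0$-point above $z$ as the origin of $A_0$. The kernel of $A_0\to A_n$ is the group of
translations preserving the map $A_0\to Z_n$, so it is defined over $K_0$. Hence the abelian
varieties $A_n$, the isogenies between them, and the \'etale covers $\pi_n:A_n\to Z_n$ are all
defined over $K_0$, with $\pi_n(0)=f^n(z)$. Since the maps of Lemma~\ref{lem:flat} are bijective,
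\[
A_{n-k}=Z_{n-k}\times_{Z_n}A_n .
\]
So $\pi_n(a)$ is inert exactly when $a$ is inert for the isogeny $A_{n-k}\to A_n$, which has
degree $\delta^k$.

A $K_0$-isogeny class contains only finitely many $K_0$-isomorphism classes~\cite{Fa,Za}, and an
abelian variety has only finitely many subgroups of order $\delta^k$. Thus for infinitely many
multiples $n$ of $k$, the isogeny $A_{n-k}\to A_n$ is isomorphic over $K_0$ to one fixed isogeny.
Let $K$ be the field that Lemma~\ref{lem:isogeny} gives for it. For each of these $n$, the map
$\pi_n$ sends a small neighbourhood of $0$ onto an open subset of $Z_n(F)\cap D$ in which the inert
$K$-points are dense. Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\section{Surfaces and Automorphisms}\label{sec:surfaces}

\begin{theorem}\label{thm:surfaces}
If $\dim X=2$ and $\delta\ge2$, then \CA\ holds over some number field.
\end{theorem}

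\begin{proof}
By Theorem~\ref{thm:abelian} we may assume that we are in case~(U). We check the hypothesis of
Proposition~\ref{prop:criterion}.

\Step{Case 1: The $Z_n$ are rational.}
If $r=1$, then $Z_0$ is $K_0$-rational because it has the smooth point $z$, and so are its images
$Z_n$. If $r=2$, then $Z_n=X$, and we take $K_0$ large enough that $X$ is $K_0$-rational. In either
case~(F2) applies.

\Step{Case 2: $Z_n=X$ is an irrational ruled surface.}
Let $\alpha:X\to C$ be the ruling. Since $X$ has a dense orbit over a number field, $C$ has genus~$1$
by Faltings's theorem~\cite{Fa}. Take $K_0$ so large that $\alpha$ has a section over $K_0$. The map $g$
descends to a map $h:C\to C$ of degree dividing $\delta^k$. View $h$ as an isogeny from $(C,\alpha(z))$
to $(C,\alpha(gz))$. Lemma~\ref{lem:isogeny} gives a field $K$ such that the points $a\in C(K)$ inert for
$h$ are dense near $\alpha(gz)$.

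For all but finitely many such $a$, the fibre $X_a$ is $\PP^1_K$, and
$g^{-1}(X_a)=\alpha^{-1}(h^{-1}a)$ is integral over $K$. By~(F2), the inert $K$-points are dense in
$X_a(F)$. They are therefore dense in the set of points near $g(z)$ at which $\alpha$ is smooth. This
open set serves as $\cU_n$ for every $n$.
\end{proof}

\begin{theorem}\label{thm:aut}
Let $f$ be an automorphism with a Zariski dense orbit. Suppose that a general point of $X(\Qbar)$ lies on
a closed subvariety $S$, with $0<\dim S<\dim X$, whose rational points are potentially dense. Then
\textup{(C1)} holds. Moreover, \textup{(C1)} holds whenever $X$ is uniruled or is a surface.
\end{theorem}

\begin{proof}
Choose such an $S$ through a point of the dense orbit, and a field of definition $K$ with $S(K)$ dense in
$S$. Then $\bigcup_nf^n(S)$ is dense in $X$, so $S$ is not periodic.

A grand orbit has the form $\{f^n(y):n\in\ZZ\}$. Suppose that one of them meets $S$ in a dense subset.
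By~(F1) for $f$ and $f^{-1}$, some progression $\{f^{a+mj}(y):j\ge0\}$ with $m\ne0$ is contained and dense
in $S$. Then $f^m(S)=S$, a contradiction. So if $\Gamma$ is a finite union of grand orbits, then
$S(K)\smallsetminus\Gamma$ is dense in $S$. The union of its forward images is dense in $X$ and avoids
$\Gamma$. This proves~(C1).

Rational curves supply $S$ when $X$ is uniruled of dimension at least~$2$, and $\PP^1$ is covered by
\cite[Theorem~1.4]{PS}. A surface with a dense orbit has Kodaira dimension at most~$0$ \cite[\S8]{PS}. By
the classification of surfaces, together with \cite[Chapter~13]{Hu} for K3 surfaces, it is covered by curves
of geometric genus at most~$1$ unless it is a blow-up of a simple abelian surface $A$. In that case $f$
descends to $A$, where (C1) holds by \cite[Theorem~1.4(c)]{PS}. The birational morphism $X\to A$ sends grand
orbits into grand orbits, so (C1) holds for $X$.
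\end{proof}

\end{document}
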